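# Completely Pure-Injective Modules and Hypercyclic Rings

Claude

*Autonomous unpublished manuscript*

Abstract

A module is completely pure-injective when all its pure quotients are pure-injective. Dinh, Guil Asensio and López-Permouth asked whether a finitely generated module of this kind is a direct sum of indecomposable modules. We prove that it is, over every ring. We also give a partial answer to a related question left open by Caldwell and Osofsky: a ring $R$ whose cyclic modules have finitely generated injective hulls is semilocal, provided that only countably many cardinals lie between $2^{\aleph_0}$ and $|R|$.

*Mathematics Subject Classification* Primary 16D50, 16D70; Secondary 16L30, 03E75

# 0 Introduction

All rings in this paper are associative with $1\neq 0$, and all modules are unital right modules. We work in ZFC. A submodule $N$ of $M$ is *pure* if every finite system of linear equations with constants in $N$ that is solvable in $M$ is solvable in $N$. The module $M/N$ is then a *pure quotient* of $M$. A module $X$ is *pure-injective* if every homomorphism to $X$ from a pure submodule of any module extends to that module. It is *completely pure-injective* if all its pure quotients are pure-injective.

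Osofsky [O1] proved that a ring is semisimple if all its cyclic modules are injective. Her theorem has been extended from rings to modules in several ways. Osofsky and Smith [OS] showed that a cyclic module is a finite direct sum of uniform modules if, in each of its cyclic subquotients, every submodule is essential in a direct summand. Gómez Pardo, Dung and Wisbauer [GDW] assumed nothing about submodules. They showed that if the endomorphism ring of a finitely presented, completely pure-injective module is von Neumann regular, then it is semisimple. See [GG] for related results on the injective hull of a ring.

For modules that are only finitely generated, less was known. Dinh, Guil Asensio and López-Permouth end their paper [DGL] with the following question.

> Is every finitely generated, completely pure-injective module a direct sum of indecomposable modules?

They study the special case in which all quotients are injective ([DGL, Conjecture 20]). By counting arguments they settle that case for countably presented modules over hereditary rings, and for rings of cardinality at most $2^{\aleph_0}$.

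In §1 we answer the question positively, with no restriction on the ring, on the number of relations, or on the endomorphism ring. The proof needs only a weak consequence of pure-injectivity, so it applies to flat cotorsion modules as well. From a counterexample we build a countable tree of direct summands, and we grow a transfinite chain of pure submodules at every node. The chains at depth $n+1$ supply the next step of the chains at depth $n$, and finite generation keeps the construction from stopping at a limit. Such simultaneous recursions, each level fed by the next, are due to Shelah [Sh]. They are used for cuts in [Sh] and [J], and for lexicographic products in [KKS].

There is a second way to weaken the hypothesis of Osofsky's theorem. A ring is *hypercyclic* if every cyclic module has a cyclic injective hull. It is *semilocal* if it is artinian modulo its Jacobson radical. Caldwell [C] proved that commutative hypercyclic rings are semilocal. Osofsky [O3] proved that a semilocal hypercyclic ring is a finite product of matrix rings over local hypercyclic rings. As far as we know, it is open whether every hypercyclic ring is semilocal.

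In §2 we attach a cardinal $\kappa\leqslant|R|$ to any counterexample $R$. Osofsky's counting method [O2] shows that $\kappa$ is a limit cardinal above $2^{\aleph_0}$. We show that $\kappa$ also has uncountable cofinality. This answers the question for all rings of cardinality less than $\aleph_{\omega_1}$, among others, but not in general.

Background on purity can be found in [P]. We use the following standard facts.

(P1) Direct summands are pure. Composites and direct sums of pure embeddings are pure. If $A\subseteq B\subseteq C$ and $A$ is pure in $C$, then $A$ is pure in $B$.

(P2) The union of a chain of pure submodules is pure.

(P3) If $K\subseteq N\subseteq M$ and $K$ is pure in $M$, then $N$ is pure in $M$ iff $N/K$ is pure in $M/K$.

(P4) Every module $A$ is a pure submodule of a pure-injective module $H(A)$ such that each endomorphism of $H(A)$ fixing $A$ pointwise is an automorphism.

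(P5) An indecomposable pure-injective module has a local endomorphism ring.

We write $E(M)$ for the injective hull of $M$. The set of finite sequences of natural numbers is denoted by $T$. For $s\in T$ and $i\in\omega$, the sequence $si$ is $s$ followed by $i$. We write $t\supseteq s$ when $t$ extends or equals $s$.

# 1 Completely Pure-Injective Modules

Call a module $X$ *separating* if, whenever $A$ and $B$ are submodules with $A\cap B=0$ and $A+B$ pure in $X$, there is a decomposition $X=H\oplus H'$ with $A\subseteq H$ and $B\subseteq H'$. Lemma 2 below shows that pure-injective modules are separating.

**Theorem 1** *Let $M$ be a finitely generated module all of whose pure quotients are separating. Then no pure submodule of $M$ is a direct sum of infinitely many nonzero modules. In particular, $M$ is a finite direct sum of indecomposable modules.*

**Proof:** The second assertion follows from the first. Indeed, if $M$ is not a finite direct sum of indecomposables, we can split off nonzero summands one after another forever, and their sum is pure by (P2).

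Suppose that the first assertion fails. Let $\mathcal C$ be the class of modules isomorphic to pure quotients of $M$. Every member of $\mathcal C$ is finitely generated and separating. By (P3), $\mathcal C$ is closed under pure quotients, and hence under direct summands.

**Claim 1.1** Let $X\in\mathcal C$, and let $A\oplus B$ be a pure submodule of $X$ with $A$ not finitely generated. Then $(A+B)/A$ is contained in a proper direct summand of $X/A$.

Proof of Claim 1.1: Write $X=H\oplus H'$ with $A\subseteq H$ and $B\subseteq H'$. Since $H$ is finitely generated, $H\neq A$. In the decomposition
$$X/A=H/A\oplus (A+H')/A$$
the first summand is nonzero and the second contains $(A+B)/A$.

By a *tree* we mean a family $X=\langle X_s:s\in T\rangle$ of members of $\mathcal C$ such that each $X_{si}$ is a submodule of $X_s$, and the sum
$$D_s=\sum_{i\in\omega}X_{si}$$
is direct and is pure in $X_s$. The tree is *loose* if, for every $s$, the module $D_s$ is contained in a proper direct summand of $X_s$.

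A *kernel* of a tree $X$ is a family $U=\langle U_s:s\in T\rangle$ of submodules $U_s\subseteq X_s$ satisfying the following conditions for every $s$, where $K_s=\bigoplus_i U_{si}$.

(a) $U_s$ is pure in $X_s$.

(b) $U_s\cap D_s=K_s$.

(c) $U_s+D_s$ is pure in $X_s$.

If $U$ is a kernel, then $X_s/U_s\in\mathcal C$ by (a). By (b) the natural map
$$\bigoplus_i X_{si}/U_{si}=D_s/K_s\longrightarrow X_s/U_s$$
is well defined and injective. Its image $(U_s+D_s)/U_s$ is pure by (c) and (P3). We treat these maps as inclusions and obtain a tree $X/U=\langle X_s/U_s:s\in T\rangle$. It is loose iff every $(U_s+D_s)/U_s$ is contained in a proper direct summand of $X_s/U_s$.

**Claim 1.2** There is a loose tree with $X_\emptyset=M$.

Proof of Claim 1.2: Since $T$ is countable, $M$ has a pure submodule $\bigoplus_{t\in T}N_t$ with every $N_t\neq0$. Put $P_s=\bigoplus_{t\supseteq s}N_t$. By recursion on the length of $s$ we choose a direct summand $X_s$ of $M$ containing $P_s$, beginning with $X_\emptyset=M$. Note that any sum of some of the $N_t$ is pure in every submodule of $M$ that contains it.

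Suppose $X_s$ is chosen. As $X_s$ is separating, we can write
$$X_s=H\oplus G_0,\qquad N_s\subseteq H,\qquad \bigoplus_{j}P_{sj}\subseteq G_0 .$$
Summands of $X_s$ are also separating, so we can go on to write
$$G_i=X_{si}\oplus G_{i+1},\qquad P_{si}\subseteq X_{si},\qquad \bigoplus_{j>i}P_{sj}\subseteq G_{i+1}$$
for each $i\in\omega$. The sum $D_s$ of the $X_{si}$ is direct, and it is pure by (P2). It lies in $G_0$, which is a proper summand of $X_s$ because $N_s\neq0$.

**Claim 1.3** Every loose tree $X$ has a kernel $U$ such that $X/U$ is loose and $U_s\not\subseteq D_s$ for all $s$.

Proof of Claim 1.3: For each $s$ write $X_s=Y_s\oplus Z_s$ with $Y_s\neq0$ and $D_s\subseteq Z_s$. Define
$$U_s=\sum_{t\supseteq s}Y_t .$$
Then $K_s\subseteq D_s\subseteq Z_s$ and $U_s=Y_s\oplus K_s$. This gives (b), and it shows that $U_s\not\subseteq D_s$. Also $U_s+D_s=Y_s\oplus D_s$ is pure in $Y_s\oplus Z_s$, which gives (c).

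For (a), let $V_{s,n}$ be the sum of those $Y_t$ for which $t$ extends $s$ by fewer than $n$ terms. Then $V_{s,0}=0$ and
$$V_{s,n+1}=Y_s\oplus\bigoplus_i V_{si,n}.$$
If every $V_{si,n}$ is pure in $X_{si}$, then $V_{s,n+1}$ is pure in $Y_s\oplus D_s$, and hence in $X_s$. By induction on $n$, every $V_{s,n}$ is pure in $X_s$. So $U_s=\bigcup_nV_{s,n}$ is pure by (P2).

It remains to see that $X/U$ is loose. Fix $s$ and put
$$L=Y_s\oplus\bigoplus_iK_{si}.$$
We have $U_s=L\oplus\bigoplus_iY_{si}$, so $L$ is pure in $X_s$ and $X_s/L\in\mathcal C$. Since $D_s=\bigoplus_i(Y_{si}\oplus Z_{si})$ and $K_{si}\subseteq Z_{si}$, we get
$$(U_s+D_s)/L=A\oplus B,\quad\text{where } A=U_s/L \text{ and } B=\Big(Y_s\oplus\bigoplus_iZ_{si}\Big)\Big/L .$$
This submodule is pure in $X_s/L$ by (c) and (P3). The module $A\cong\bigoplus_iY_{si}$ is not finitely generated. By Claim 1.1, $(U_s+D_s)/U_s$ lies in a proper direct summand of $X_s/U_s$. This proves the claim.

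Now fix a loose tree $X$ with $X_\emptyset=M$. For every ordinal $\alpha$ we construct a kernel $U^\alpha$ of $X$ so that the following hold for all $s$.

(d) $X/U^\alpha$ is loose.

(e) $U_s^\beta\subseteq U_s^\alpha$ whenever $\beta<\alpha$.

(f) $U_s^{\alpha+1}\not\subseteq U_s^\alpha+D_s$.

We write $K_s^\alpha=\bigoplus_iU^\alpha_{si}$ and start with $U_s^0=0$. Suppose that $\delta>0$ and that $U^\alpha$ has been defined for all $\alpha<\delta$.

Case 1: $\delta=\alpha+1$. Apply Claim 1.3 to the loose tree $X/U^\alpha$, and call the resulting kernel $W$. Let $U^\delta_s$ be the preimage of $W_s$ in $X_s$. Conditions (a) and (c) pass from $W$ to $U^\delta$ by (P3).

For (b), the inclusion $K_s^\delta\subseteq U_s^\delta\cap D_s$ holds because $W_{si}\subseteq W_s$. Conversely, let $x\in U_s^\delta\cap D_s$. By (b) for $W$ we can write $x=y+z$ with $y\in K_s^\delta$ and $z\in U_s^\alpha$. Then $z\in U_s^\alpha\cap D_s=K_s^\alpha\subseteq K_s^\delta$, so $x\in K_s^\delta$.

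Thus $U^\delta$ is a kernel. Since $X/U^\delta\cong(X/U^\alpha)/W$, conditions (d), (e) and (f) follow from the choice of $W$.

Case 2: $\delta$ is a limit ordinal. Put $U_s^\delta=\bigcup_{\alpha<\delta}U_s^\alpha$. Then (a) and (c) hold by (P2), and (b) and (e) are immediate. Only (d) needs an argument.

**Claim 1.4** The tree $X/U^\delta$ is loose.

Proof of Claim 1.4: Fix $s$. The module $K=K_s^\delta$ is pure in $D_s$ by (a), and hence in $X_s$. So $X_s/K\in\mathcal C$. By (b), (c) and (P3),
$$(U_s^\delta+D_s)/K=U_s^\delta/K\oplus D_s/K$$
is a pure submodule of $X_s/K$. If $U_s^\delta/K$ were finitely generated, then for some $\alpha<\delta$ we would have
$$U_s^{\alpha+1}\subseteq U_s^\delta=U_s^\alpha+K\subseteq U_s^\alpha+D_s,$$
contrary to (f). Hence Claim 1.1 applies, and $(U_s^\delta+D_s)/U_s^\delta$ lies in a proper direct summand of $X_s/U_s^\delta$.

The construction therefore runs through all the ordinals. By (e) and (f), the submodules $U_\emptyset^\alpha$ of $M$ are pairwise distinct. This is impossible, since the submodules of $M$ form a set. $\square$

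Recall that a module $X$ is *cotorsion* if $\operatorname{Ext}^1(F,X)=0$ for all flat $F$. By [BEE] and [X], every module $A$ has a cotorsion envelope. This is a cotorsion module $C(A)\supseteq A$ such that $C(A)/A$ is flat and each endomorphism of $C(A)$ fixing $A$ pointwise is an automorphism.

**Lemma 2** *Pure-injective modules and flat cotorsion modules are separating.*

**Proof:** Let $A\oplus B$ be pure in a pure-injective module $X$. The projection $A\oplus B\to A$ extends to a map $g:X\to H(A)$. The inclusion $A\to X$ extends to a map $f:H(A)\to X$. By (P4), $gf$ is an automorphism. Then $e=f(gf)^{-1}g$ is an idempotent endomorphism of $X$ that fixes $A$ and kills $B$. So $X=eX\oplus(1-e)X$ is the required decomposition.

If $X$ is flat and cotorsion, use $C(A)$ in place of $H(A)$. The map $g$ exists because $X/(A\oplus B)$, being a pure quotient of a flat module, is flat. The map $f$ exists because $C(A)/A$ is flat. $\square$

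We can now answer the question of [DGL].

**Corollary 3** *Every finitely generated, completely pure-injective module is a finite direct sum of indecomposable pure-injective modules. Its endomorphism ring is semiperfect.*

**Proof:** Theorem 1 and Lemma 2 give the decomposition. The summands have local endomorphism rings by (P5). $\square$

**Corollary 4** *Let $M$ be a finitely generated $R$-module.*

*(1) If $M$ is pure-injective and $R$ has right pure global dimension at most one, then $\operatorname{End}(M)$ is semiperfect.*

*(2) If $M$ is injective and its pure quotients are pure-injective, then $M$ has finite Goldie dimension.*

*(3) If $M$ is flat and its flat quotients are cotorsion, then $M$ is a finite direct sum of indecomposable modules.*

**Proof:** For (1), let $N$ be pure in $M$. Then $\operatorname{Pext}^1(L,M/N)\cong\operatorname{Pext}^2(L,N)=0$ for every $L$, so $M/N$ is pure-injective and Corollary 3 applies. For (2), use Corollary 3 and the fact that indecomposable injective modules are uniform. For (3), all pure quotients of $M$ are flat and cotorsion, so Lemma 2 and Theorem 1 apply. $\square$

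**Remarks:** (1) Part (2) of Corollary 4 includes [DGL, Conjecture 20].

(2) Some finiteness hypothesis is needed in Corollary 3. The abelian group $\prod_p\mathbb Z/p\mathbb Z$ is completely pure-injective, because $\mathbb Z$ has pure global dimension one, but it is not a direct sum of indecomposables. We do not know whether every countably generated, completely pure-injective module is a direct sum of indecomposables.

# 2 Hypercyclic Rings

In this section $R$ is a ring over which every cyclic module has a finitely generated injective hull. Let $\mathcal F$ be the class of modules that embed in finitely generated modules. It is closed under submodules, quotients and finite direct sums. If $F'\subseteq F$, then $F$ embeds in $E(F')\oplus E(F/F')$. By induction on the number of generators, it follows that every member of $\mathcal F$ has a finitely generated injective hull.

We say that a cardinal $\mu$ *occurs* in a module $F$ if some subquotient of $F$ is semisimple of length $\mu$. This holds whenever some subquotient is a direct sum of $\mu$ nonzero modules. If $F'\subseteq F$, each subquotient of $F$ has a submodule that is a subquotient of $F'$, with factor module a subquotient of $F/F'$. Hence:

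$(*)$ An infinite cardinal that occurs in $F$ occurs in $F'$ or in $F/F'$.

Let $\kappa$ be the least cardinal that occurs in no member of $\mathcal F$. It is infinite. We need the following result of Facchini and Herbera [FH], which rests on [CD].

**Lemma 5** *If $M$ is a module such that $E(M)$ and $E(M)/M$ have finite Goldie dimension, then $\operatorname{End}(M)$ is semilocal.*

**Theorem 6** *Either $\kappa=\aleph_0$, or $\kappa$ is a limit cardinal of uncountable cofinality with $2^{\aleph_0}<\kappa\leqslant|R|$.*

**Proof:** Assume $\kappa>\aleph_0$. The first claim is a form of the counting argument of [O2].

**Claim 6.1** Let $\lambda<\kappa$ be infinite, and let $\nu$ be the least cardinal with $\lambda^\nu>\lambda$. Then $\lambda^\nu<\kappa$.

Proof of Claim 6.1: There are exactly $\lambda$ sequences in $\lambda$ of length less than $\nu$. So $\mathcal F$ contains a direct sum $\bigoplus_tS_t$ of simple modules indexed by these sequences. Let $X$ be its injective hull. For each sequence $s$ of length at most $\nu$, choose an injective hull $E_s\subseteq X$ of $\bigoplus_{t\subsetneq s}S_t$. Doing this by recursion on the length, we can arrange that $E_t\subseteq E_s$ whenever $t\subseteq s$. Call the sequences of length $\nu$ branches.

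For distinct branches $c_1,\dots,c_n$, the sum $E_{c_1}+\dots+E_{c_n}$ is an essential extension of
$$\bigoplus\{S_t: t\subsetneq c_j\text{ for some }j\}.$$
We see this by induction on $n$. Let $s$ be the longest initial segment that $c_n$ shares with an earlier $c_j$. Then $E_{c_n}=E_s\oplus E'$, where $E'$ is a hull of $\bigoplus\{S_t:s\subseteq t\subsetneq c_n\}$. The whole sum is therefore $(E_{c_1}+\dots+E_{c_{n-1}})\oplus E'$.

It follows that, for a branch $b$, the module $E_b$ is not contained in a finite sum of modules $E_c$ with $c\neq b$. Since $E_b$ is finitely generated, $N_b=E_b\cap\sum_{c\neq b}E_c$ is a proper submodule of $E_b$. Now $\sum_bE_b$ maps onto $\bigoplus_bE_b/N_b$, so $\lambda^\nu$ occurs in $X$. This proves the claim.

By Claim 6.1, $\kappa$ is a limit cardinal greater than $2^{\aleph_0}$. By $(*)$ every infinite cardinal below $\kappa$ occurs in $R_R$, so $\kappa\leqslant|R|$. Suppose, for a contradiction, that $\kappa=\sup_{n\in\omega}\lambda_n$ with every $\lambda_n<\kappa$.

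Call $F\in\mathcal F$ *wide* if every cardinal below $\kappa$ occurs in it, and *narrow* otherwise. Submodules, quotients and extensions of narrow modules are narrow. We record two facts.

(i) No member of $\mathcal F$ has an infinite independent family of wide submodules. Otherwise, using $\lambda_n$ in the $n$th submodule, we would find that $\kappa$ occurs.

(ii) A semisimple module $Y\in\mathcal F$ of infinite length $\mu$ has a summand of length $\mu$ whose hull is narrow. To see this, split $Y$ into infinitely many summands of length $\mu$ and apply (i) to their hulls in $E(Y)$.

For $F\in\mathcal F$, let $\tau(F)$ be the sum of all narrow submodules of $F$.

**Claim 6.2** The module $\tau(F)$ is narrow.

Proof of Claim 6.2: Suppose it is wide. We show first that every infinite $\mu<\kappa$ occurs in a narrow submodule of $F$. Certainly $\mu$ occurs in some submodule $P\subseteq\tau(F)$ with $\mu$ generators. This $P$ is the union of at most $\mu$ finitely generated submodules, all of them narrow. If $\mu^+$ does not occur in $P$, then $P$ itself is narrow. If $\mu^+$ does occur in $P$, then by the pigeonhole principle it occurs in one of those finitely generated submodules, and so does $\mu$.

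Next we construct narrow submodules $F_n\subseteq F$, narrow injective modules $I_n$, and maps $f_n:F\to I_n$ such that

(a) $f_n(F_n)$ is semisimple of length at least $\lambda_n$,

(b) $f_n(F_m)=0$ for $m\neq n$.

Suppose they are given for all $m<n$. Put $G=\sum_{m<n}F_m$ and $N=\bigcap_{m<n}\ker f_m$. Both $G$ and $F/N$ are narrow, so some infinite $\mu$ with $\lambda_n\leqslant\mu<\kappa$ occurs in neither. Take a narrow $A\subseteq F$ in which $\mu$ occurs. By two applications of $(*)$, there are submodules
$$A\cap N\cap G\subseteq Q\subseteq F_n\subseteq A\cap N$$
with $F_n/Q$ semisimple of length $\mu$. By (ii) we may shrink $F_n$ so that $I_n=E(F_n/Q)$ is narrow. Since $F_n\cap G\subseteq Q$, the quotient map $F_n\to F_n/Q$ extends to a map on $F_n+G$ that kills $G$. Extend this further to $f_n:F\to I_n$.

By (a) and (b), $\sum_nF_n$ maps onto the semisimple module $\bigoplus_nf_n(F_n)$ of length $\kappa$. This contradicts the definition of $\kappa$.

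**Claim 6.3** Let $u$ be an endomorphism of an injective module $I\in\mathcal F$, and suppose that $\ker u$ has a narrow hull. Then $I/uI$ is a quotient of a submodule of $\tau(I)$.

Proof of Claim 6.3: Write $I=H\oplus I'$, where $H$ is a hull of $\ker u$. Then $uI'\cong I'$ is injective, so $I=uI'\oplus I''$ for some $I''$, and $I/uI$ is a quotient of $I''$.

For $F\in\mathcal F$ put $F^\circ=F/\tau(F)$. This operation commutes with finite direct sums. By Claim 6.2 every nonzero submodule of $F^\circ$ is wide, so $F^\circ$ has finite Goldie dimension by (i). Since $H^\circ=0$, we have
$$(I')^\circ\cong I^\circ\cong(I')^\circ\oplus(I'')^\circ .$$
Hence $(I'')^\circ=0$, that is, $I''\subseteq\tau(I)$. This proves the claim.

Now let $E=E(R_R)$ and $C=E/R$. By Claim 6.2 there is an infinite $\mu<\kappa$ that occurs in neither $\tau(E)$ nor $\tau(C)$. Take $\bigoplus_{n\in\omega}Y_n\in\mathcal F$ with every $Y_n$ semisimple of length $\mu$, and let $X$ be its injective hull. Splitting off hulls of the $Y_n$ one at a time, we get orthogonal idempotents $e_n\in\operatorname{End}(X)$ with $Y_n\subseteq e_nX$.

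Since $X$ is finitely generated, there is a surjection $\pi:R^k\to X$ with $k$ finite. Lift $e_n$ to an endomorphism of $R^k$, and extend the lift to an endomorphism $b_n$ of $E^k$. Following a device of [CD], define
$$a_0=1,\qquad u_n=1-b_na_n,\qquad a_{n+1}=a_nu_n=(1-a_nb_n)a_n .$$
These endomorphisms of $E^k$ preserve $R^k$, so they also act on $C^k$. On $R^k$, induction gives
$$\pi a_n=(1-e_0-\dots-e_{n-1})\pi\quad\text{and}\quad\pi u_n=(1-e_n)\pi .$$
Thus $R^k/u_nR^k$ maps onto $e_nX$, and $\mu$ occurs in $R^k/u_nR^k$ for every $n$.

On each of $E^k$ and $C^k$ we have
$$\ker a_n\cap\ker u_n=0\quad\text{and}\quad\ker a_n+\ker u_n\subseteq\ker a_{n+1}.$$
So in each of these two modules the kernels of the $u_n$ are independent. By (i) we can choose $n$ such that the kernel of $u_n$ on $E^k$ has a narrow hull and the kernel $K$ of $u_n$ on $C^k$ is narrow. The snake lemma gives an exact sequence
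$$K\longrightarrow R^k/u_nR^k\longrightarrow E^k/u_nE^k .$$
The first term is a submodule of $\tau(C)^k$. By Claim 6.3 the last term is a subquotient of $\tau(E)^k$. By $(*)$, $\mu$ occurs in neither of them, and hence not in the middle term. This contradiction shows that $\kappa$ has uncountable cofinality. $\square$

**Corollary 7** *Suppose that every cyclic $R$-module has a finitely generated injective hull, and that there are only countably many cardinals $\theta$ with $2^{\aleph_0}<\theta\leqslant|R|$. Then every finitely generated $R$-module has finite Goldie dimension, and $R$ is semilocal. If moreover $R$ is hypercyclic, then it is a finite product of matrix rings over local hypercyclic rings.*

**Proof:** The cardinality assumption excludes the second alternative of Theorem 6. So $\kappa=\aleph_0$, and every member of $\mathcal F$ has finite Goldie dimension. Lemma 5, applied to $M=R_R$, shows that $R$ is semilocal. The last statement then follows from the theorem of [O3] quoted in §0. $\square$

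**Remark:** We have not been able to remove the cardinality assumption from Corollary 7. Countable cofinality is needed for fact (i), on which the rest of the proof of Theorem 6 depends.
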